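# Highest weight theory for correspondence functors and the blocks of the algebra of Boolean matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit finite resolution of every simple correspondence functor and compute all Ext groups between simple functors, over any field. Over an algebraically closed field of characteristic zero, the functors of finite length form a highest weight category. Its weights are finite lattices equipped with an irreducible representation of their automorphism group, and its tilting objects come from the lattice functors of Bouc and Thévenaz. We deduce the irreducible characters, the Cartan matrix and the blocks of the algebra of the monoid of $n\times n$ Boolean matrices, for every $n$.

## 1. Introduction

Let $k$ be a field. A *correspondence functor* is a functor from finite sets and relations to $k$-vector spaces. Its value on an $n$-element set is a module over $k\mathbb B_n$, where $\mathbb B_n$ is the monoid of $n\times n$ Boolean matrices.

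### Previous results

Bouc and Thévenaz established the following.

* The simple functors $S_{E,R,V}$ are indexed by a finite poset $(E,R)$ and a simple $k\operatorname{Aut}(E,R)$-module $V$. Finitely generated functors have finite length [BT1].
* Each finite lattice $T$ gives a functor $F_T$. The construction is fully faithful on the linearized category of lattices and is compatible with duality. For a chain, $F_T$ can be decomposed completely [BT2].
* There is a closed formula for the dimensions of the simple $k\mathbb B_n$-modules [BT3].
* The projective simple functors are classified, and come from "pole posets" [BT4].

Bouc [Bo] introduced germs in a poset and announced a filtration of $F_T$ by fundamental functors. Bremner [Br] analysed $\mathbb Q\mathbb B_3$ by computer.

To my knowledge, the extensions between simple functors and the blocks were not known. Nor were formulas for the characters or Cartan invariants of $k\mathbb B_n$ valid for all $n$. We determine these.

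### Definitions

Lattices are finite, and a *morphism* of lattices is a map preserving all joins. Write $J(T)$ and $M(T)$ for the sets of join-irreducible and meet-irreducible elements. The functor $F_T$ is given by
$$F_T(X)=k[T^X],\qquad (R\varphi)(y)=\bigvee_{(y,x)\in R}\varphi(x).$$
A morphism $S\to T$ induces a map $F_S\to F_T$, denoted by the same letter.

Let $\Delta_T\subseteq F_T$ be the intersection of the kernels of all non-injective morphisms out of $T$. Let $H_T\subseteq F_T$ be the sum of the images of all non-surjective morphisms into $T$. Put
$$\nabla_T=F_T/H_T,\qquad L_T=\operatorname{im}(\Delta_T\to\nabla_T).$$
For a $k\operatorname{Aut}T$-module $V$, put $L_{T,V}=(L_T\otimes V)_{\operatorname{Aut}T}$, and define $\Delta_{T,V}$ and $\nabla_{T,V}$ likewise. A *weight* is an isomorphism class of pairs $\lambda=(T,V)$ with $V$ simple.

Call a cover $x\lessdot y$ *tight* if $x\in M(T)$ and $y\in J(T)$. The connected components of the graph of tight covers are chains, possibly of one element. We call them *threads*. A thread with bottom $b$ and top $t$ is

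* *positive* if $b\notin J(T)$ and $t\in M(T)$;
* *negative* if $b\in J(T)$ and $t\notin M(T)$;
* a *germ thread* if $b\notin J(T)$ and $t\notin M(T)$.

The bottoms of the germ threads are the germs of [Bo]. Let $E(T)$ be their complement in $T$. Thus $E(T)$ consists of $J(T)$ and the bottoms of the positive threads.

Let $\mathcal B^+(T)$ be the set of unions of initial segments of positive threads. Let $\mathcal B^-(T)$ be the set of unions of final segments of negative threads. Segments may be empty or whole threads. For a finite set $B$, let $\det B$ be the top exterior power of $kB$.

A subset $S$ of a lattice $U$ is *admissible* if it is closed under all meets and $J(U)\subseteq E(S)$. It is *coadmissible* if it is admissible in $U^{\rm op}$.

### Results

**Theorem A.** Let $k$ be any field.

1. There is an $\operatorname{Aut}T$-equivariant exact sequence
$$0\to L_T\to C^0(T)\to C^1(T)\to\cdots,\qquad C^n(T)=\bigoplus_{B\in\mathcal B^+(T),\ |B|=n}\nabla_{T\setminus B}\otimes\det B.$$
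It remains exact after applying $(-\otimes V)_{\operatorname{Aut}T}$.
2. The functor $\nabla_U$ has an $\operatorname{Aut}U$-stable filtration whose associated graded is, equivariantly, $\bigoplus L_S$ over the admissible subsets $S\subseteq U$.
3. The $L_\lambda$ are the simple correspondence functors, without repetition. Moreover $L_\lambda$ is the socle of $\nabla_\lambda$ and the head of $\Delta_\lambda$.

For lattices $S,T$, the group $\Gamma=\operatorname{Aut}S\times\operatorname{Aut}T$ acts by transport of structure on
$$\mathcal E^q(S,T)=\bigoplus_{\substack{A\in\mathcal B^-(S),\ B\in\mathcal B^+(T)\\ |A|+|B|=q}}k\operatorname{Iso}(S\setminus A,\,T\setminus B)\otimes\det A\otimes\det B.$$

**Theorem B.** Over any field, for all weights $(S,V)$ and $(T,W)$ and all $i\ge0$,
$$\operatorname{Ext}^i(L_{S,V},L_{T,W})\cong\bigoplus_{p+q=i}H^p\big(\Gamma,\ \mathcal E^q(S,T)\otimes V^*\otimes W\big).$$
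The same formula gives $\operatorname{Ext}^i_{k\mathbb B_n}(L_{S,V}(n),L_{T,W}(n))$ when $n>|S|+i$.

In characteristic zero only $p=0$ contributes. Every arrow of the Ext-quiver then adds or deletes a single element of a lattice.

**In Theorems C and D, $k$ is algebraically closed of characteristic zero.** Order the weights by $(S,V)<(T,W)$ if $|S|<|T|$. Let $P_\lambda$ be the projective cover of $L_\lambda$.

Let $\Omega(S,T)$ be the $\Gamma$-set of isomorphism classes of diagrams of order embeddings $S\hookrightarrow U\hookleftarrow T$, where $U$ is a lattice in which $S$ is admissible and $T$ is coadmissible. It is finite, because $|U|\le2^{|E(S)|}$.

**Theorem C.**

1. The functors of finite length form a highest weight category with standard objects $\Delta_\lambda$ and costandard objects $\nabla_\lambda$. Each $P_\lambda$ has a finite filtration in which $\Delta_\nu$ occurs $[\nabla_\nu:L_\lambda]$ times. The tilting objects are the direct summands of finite sums of functors $F_T$.
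2. The trace of a relation $R$ on $L_{T,V}(X)$ is
$$\frac1{|\operatorname{Aut}T|}\sum_{g\in\operatorname{Aut}T}\chi_V(g)\sum_{B\in\mathcal B^+(T),\ gB=B}(-1)^{|B/\langle g\rangle|}\,f(R,g,B).$$
Here $f(R,g,B)$ counts the maps $\varphi:X\to T\setminus B$ whose image contains $J(T\setminus B)$ and which satisfy $g\circ(R\varphi)=\varphi$, with joins taken in $T\setminus B$.
3. The Cartan invariants are
$$[P_{S,V}:L_{T,W}]=\dim\big(k\Omega(S,T)\otimes V^*\otimes W\big)^\Gamma.$$
The Cartan matrix of $k\mathbb B_n$ is the submatrix indexed by the weights with $|E(T)|\le n$.

A *cut point* of a lattice is an element comparable with all others. A lattice is *prime* if it has exactly two cut points. A prime lattice is the two-element chain, the four-element square, or has at least five elements. In the last case we call it *large*.

Cutting at the cut points writes any lattice uniquely as a stack $T_1\oplus\dots\oplus T_r$ of primes, with $\operatorname{Aut}T=\prod\operatorname{Aut}T_i$. A weight is therefore a sequence of prime weights. Its *type* is the word obtained by writing

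* $\mathsf a$ for the two-element chain;
* $\mathsf b_+$ or $\mathsf b_-$ for the square with the trivial or sign representation;
* $\mathsf c$ for any weight on a large prime.

Give $\mathsf a,\mathsf b_\pm,\mathsf c$ the degrees $1,2,3$.

**Theorem D.** Two simple functors lie in the same block if and only if they have the same type. Two non-isomorphic simple $k\mathbb B_n$-modules lie in the same block if and only if they have the same type and this type has degree less than $n$. The number of blocks of $k\mathbb B_n$ is the coefficient of $x^n$ in
$$\frac{x}{(1-x)(1-x-2x^2-x^3)}+\frac1{1-x-2x^2-4x^3}=1+2x+5x^2+14x^3+30x^4+73x^5+\cdots.$$

Theorem A(2) yields a filtration of $F_T$ of the kind announced in [Bo]. The dimension formula of [BT3] is a by-product of our proofs and is not used in them. The highest weight framework is that of [CPS, BS]. We also use classical ideas: the idempotents of the Möbius algebra, Dold–Kan normalization and the bar construction.

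## 2. Orthogonality

We say that a map *hits* $Y$ if its image contains $Y$. Meet-closed subsets are understood to contain the top element, and dually for joins.

A meet-closed subset $S\subseteq T$ is a lattice, and $p_S(t)=\min\{s\in S:s\ge t\}$ is a surjective morphism $T\to S$. Any morphism $q:T\to T'$ has a right adjoint $q_*$. It factors through $p_S$ exactly when $q_*(T')\subseteq S$, and it is the composite of $p_{q_*(T')}$ with an injection.

For $A\subseteq M(T)$, the set $T\setminus A$ is meet-closed, and no proper meet-closed subset contains $M(T)$. The dual statements hold for joins. Hence
$$\Delta_T=\bigcap_{m\in M(T)}\ker p_{T\setminus m},\qquad H_T=\sum_{j\in J(T)}F_{T\setminus j}.$$
In particular, the maps hitting $J(T)$ form a basis of $\nabla_T(X)$.

We use two results of [BT2].

* The functor $F_{2^Y}$ is the projective functor represented by $Y$ (Proposition 4.5).
* Define the dual $N^\natural$ by $N^\natural(X)=N(X)^*$, with relations acting through their transposes. Then $F_T^\natural\cong F_{T^{\rm op}}$, and the dual of $q$ corresponds to $q_*$ (Theorem 8.9).

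Consequently duality exchanges $\Delta_T$ with $\nabla_{T^{\rm op}}$, and $L_T$ with $L_{T^{\rm op}}$, equivariantly.

Let $\mu$ be the Möbius function of $T$. Put $e_t=\sum_{s\ge t}\mu(t,s)s\in kT$, so that $t=\sum_{s\ge t}e_s$. The elements $e_\psi=\bigotimes_xe_{\psi(x)}$, for $\psi:X\to T$, form a basis of $F_T(X)=(kT)^{\otimes X}$.

A morphism $q:T\to S$ satisfies $q(e_t)=\sum_{q_*(s)=t}e_s$, as one checks by summing over all $t\ge t_0$. For surjective $q$ this gives
$$q(e_\psi)=\begin{cases}e_{q\psi}&\text{if }\psi(X)\subseteq q_*(S),\\0&\text{otherwise.}\end{cases}\tag{2.1}$$
So the $e_\psi$ with $\psi$ hitting $M(T)$ form a basis of $\Delta_T(X)$.

Write $\langle\psi\rangle$ for the meet-closure of $\psi(X)$. Let $N_r\subseteq F_T$ be the intersection of the kernels of all morphisms to lattices with fewer than $r$ elements. By (2.1), it is spanned by the $e_\psi$ with $|\langle\psi\rangle|\ge r$, and the maps $p_S$ induce
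$$N_r/N_{r+1}\cong\bigoplus_{S\subseteq T\text{ meet-closed},\ |S|=r}\Delta_S.\tag{2.2}$$
Dually, $F_T$ is filtered by the $\nabla_S$ with $S$ join-closed, and $H_T$ by those with $S\ne T$.

**Proposition 2.1.** For $i>0$,
$$\operatorname{Ext}^i(F_S,F_T)=\operatorname{Ext}^i(F_S,\nabla_T)=\operatorname{Ext}^i(\Delta_S,\nabla_T)=0.$$
For $i=0$, these spaces have as bases the morphisms, the surjective morphisms and the isomorphisms $S\to T$, respectively.

The description of $\operatorname{Hom}(F_S,F_T)$ is [BT2, Theorem 4.8]. The proof recovers it.

*Proof.* The power set $\mathcal P(Y)$ is free on $Y$ for our morphisms. Let $Q_n=\mathcal P^{n+1}(S)$ be the standard simplicial resolution of $S$ given by this adjunction. On underlying sets, $Q_\bullet\to S$ has an extra degeneracy. So does $Q_\bullet^X\to S^X$ for each $X$. Thus $F_{Q_\bullet}$ is a projective resolution of $F_S$.

By Yoneda's lemma, $\operatorname{Ext}^*(F_S,F_T)$ is the cohomology of $kZ^\bullet$, where $Z^n$ is the set of morphisms $Q_n\to T$. The normalized complex is $kZ^n/\sum_{i\ge1}\operatorname{im}d^i$, with differential $d^0$. Its basis consists of the $z\in Z^n$ outside the images of the $d^i$ with $i\geq1$.

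Since $d^0$ is injective on $Z^n$, the cocycles are spanned by the basis elements $z$ such that $d^0z=d^iy$ for some $y$ and some $i\ge1$. Apply the codegeneracy $s^0$. If $i\ge2$, we get $z=d^{i-1}s^0y$, which is excluded. So $i=1$ and $y=z$.

If $n\ge1$, then $z=s^1d^1z=s^1d^0z=d^0s^0z$ is a coboundary. If $n=0$, the condition $d^0z=d^1z$ says that $z$ factors through $S$. This settles the first case.

For the second case, resolve $\nabla_T$ by the bounded complex with terms
$$\bigoplus_{A\subseteq J(T),\ |A|=r}F_{T\setminus A}$$
and signed inclusions as differentials. At $X$, this is the direct sum over $\varphi\in T^X$ of the augmented chain complexes of the simplices on $J(T)\setminus\varphi(X)$. So it is a resolution. Applying $\operatorname{Hom}(F_S,-)$ gives the same kind of sum over the morphisms $S\to T$. Only the surjective ones contribute homology, and they do so in degree zero.

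Dually, $\Delta_S$ has a bounded coresolution by the $F_{S\setminus A}$ with $A\subseteq M(S)$. Applying $\operatorname{Hom}(-,\nabla_T)$ gives the sum, over surjective $q:S\to T$, of the augmented chain complexes of the simplices on $M(S)\setminus q_*(T)$. This set is empty exactly when $q$ is an isomorphism. ∎

## 3. The resolution

An element outside a thread compares in the same way with every element of the thread. So threads are intervals, and they form a quotient poset $\overline T$.

Let $E^*(T)\supseteq M(T)$ be the complement of the tops of the germ threads. It contains as many elements of each thread as $E(T)$ does, so $E^*(T)\cong E(T)$ as posets.

A positive thread is the same as a set $\theta=\{u_0,\dots,u_{\ell-1}\}$, with $\ell\geq1$, taken from a chain $u_0\lessdot\dots\lessdot u_\ell$ such that
$$u_0,\dots,u_{\ell-1}\in M(T),\qquad u_1,\dots,u_{\ell-1}\in J(T),\qquad u_0,u_\ell\notin J(T).\tag{3.1}$$
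Fix one, and consider the meet-closed subset $T'=T\setminus u_0$.

**Lemma 3.1.** We have $J(T')=J(T)\setminus u_1$. The other positive threads of $T$, and $\theta\setminus u_0$ if it is nonempty, are positive threads of $T'$. In particular $E(T')\supseteq E(T)\setminus u_0$.

*Proof.* Every element of $T'$ is a join of elements of $J(T)$, so $J(T')\subseteq J(T)$. An element $j\ne u_1$ of $J(T)$ keeps its unique lower cover. The element $u_1$ is the join in $T'$ of the elements strictly below $u_0$, so it is reducible.

Each element of $M(T)\setminus u_0$ keeps a unique upper cover, with $u_0$ replaced by $u_1$ where necessary. The remaining claims follow from (3.1). ∎

For $0\le i<\ell$, define $s_i:T\to T'$ by $s_i(u_r)=u_{r+1}$ for $r\le i$, fixing all other elements. This is $p_{T\setminus u_i}$ followed by an order isomorphism, so it is a surjective morphism. Its right adjoint sends $u_r$ to $u_{r-1}$ for $1\le r\le i$ and fixes all other elements. Put
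$$d_\theta=\sum_{i=0}^{\ell-1}(-1)^is_i.$$

**Lemma 3.2.** The map $d_\theta$ carries $H_T$ into $H_{T'}$. If $\ell\ge2$, then $d_{\theta\setminus u_0}d_\theta=0$. The maps belonging to distinct positive threads commute.

*Proof.* If $\varphi$ misses $j\in J(T)\setminus\theta$, then every $s_i\varphi$ misses $j\in J(T')$.

Suppose $\varphi$ misses $u_r$, where $1\le r<\ell$. Then the terms $s_{r-1}\varphi=s_r\varphi$ cancel. For $i\le r-2$, the map $s_i\varphi$ misses $u_r\in J(T')$. For $i\ge r+1$, it misses $u_{r+1}\in J(T')$. This proves the first claim.

On the chain $u_0<\dots<u_\ell$, the $s_i$ are the usual codegeneracies. The identities $s_js_i=s_is_{j+1}$ for $i\le j$ give the second claim.

Let $\theta'$ be another positive thread, with chain $u'_0\lessdot u'_1\lessdot\cdots$ and maps $s'_j$. Up to exchanging the threads, $s_i$ and $s'_j$ interact only if $i=\ell-1$ and $u_\ell=u'_0$. In that case both composites send $u_{\ell-1}$ to $u'_1$, and they agree elsewhere. ∎

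Let $B\in\mathcal B^+(T)$. By Lemma 3.1, each nonempty $\theta\setminus B$, with $\theta$ a positive thread of $T$, is a positive thread of $T\setminus B$. Define
$$d(x\otimes\omega)=\sum_{\theta\not\subseteq B}d_{\theta\setminus B}(x)\otimes\big(\min(\theta\setminus B)\wedge\omega\big),\qquad x\otimes\omega\in\nabla_{T\setminus B}\otimes\det B,$$
where $\wedge$ is the exterior product. By Lemma 3.2, this makes $C^\bullet(T)$ an equivariant complex.

Let $\pi$ be the coordinate projection of $\nabla_T(X)$ onto the span $\Lambda$ of the maps hitting $E(T)$.

**Proposition 3.3.** The complex $C^\bullet(T)$ is exact in positive degrees, and $H^0C^\bullet(T)=L_T$. The map $\pi:L_T(X)\to\Lambda$ is an isomorphism.

*Proof.* **Step 1: $\pi$ is a quasi-isomorphism from $C^\bullet(T)(X)$ to $\Lambda$ in degree zero.**

A basis element $\varphi:X\to T\setminus B$ induces $\overline\varphi:X\to\overline T$, and each $s_i$ weakly increases $\overline\varphi$. Filter by a linear extension of the order on these maps. In the associated graded complex, the summand with a given $\overline\varphi$ is a tensor product over the threads $\theta$ of $T$. We treat one factor, with $Y=\overline\varphi^{-1}(\theta)$.

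If $\theta$ is not positive, the factor lies in degree zero and $\pi$ is the identity on it.

If $\theta$ is positive with $\ell$ elements, the factor is a complex $K_\ell\to\dots\to K_0$, where the index is $|\theta\setminus B|$. For $r\ge1$, a basis of $K_r$ consists of the decompositions $Y=Y_0\sqcup\dots\sqcup Y_{r-1}$ with $Y_i\ne\emptyset$ for $i\ge1$. The space $K_0$ is $k$ if $Y=\emptyset$, and zero otherwise.

For $r\ge2$, the differential $\partial_r:K_r\to K_{r-1}$ is the alternating sum of the mergers of adjacent parts. The last map $s_{r-1}$ does not contribute, because it moves $Y_{r-1}\neq\emptyset$ out of $\theta$. If $Y=\emptyset$, then $\partial_1$ is the identity.

Write $K_r=K'_r\oplus K''_r$ according as $Y_0$ is nonempty or empty, with $K'_0=K_0$. The component $K''_r\to K'_{r-1}$ of $\partial_r$ deletes $Y_0$ and is bijective. Hence, for $r<\ell$,
$$\operatorname{rank}\partial_r+\operatorname{rank}\partial_{r+1}\ge\dim K''_r+\dim K'_r=\dim K_r.$$
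So equality holds and the complex is exact at these terms. It follows that $\ker\partial_\ell$ is a complement to $K''_\ell$. It therefore projects isomorphically onto $K'_\ell$, the span of the surjections $Y\to\theta$. This proves Step 1.

**Step 2: $\pi$ maps $L_T(X)$ onto $\Lambda$.**

If $\psi$ hits $E^*(T)$, then $e_\psi\in\Delta_T(X)$. Modulo maps $\varphi$ with $\overline\varphi>\overline\psi$, the element $e_\psi$ is the tensor product of the analogous elements formed in the chains $\theta$. By downward induction on $\overline\psi$, it suffices to prove the following for each thread $\theta$ and finite set $Y$: the span of the $e_\psi$, with $\psi:Y\to\theta$ hitting $\theta\cap E^*(T)$, projects onto the span of the maps hitting $\theta\cap E(T)$.

If $\theta$ is not a germ thread, both conditions mean surjectivity, and the matrix is unitriangular.

For a germ thread $\theta=\{0<\dots<n\}$, the claim is that $\Delta_\theta(Y)\to\nabla_\theta(Y)$ is onto. We use the idempotent of [BT2, §11]. Let $\varphi$ hit $\{1,\dots,n\}$, with fibres $Y_i$, and put
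$$z=[0]^{\otimes Y_0}\otimes\bigotimes_{i=1}^n\big([i]^{\otimes Y_i}-[i-1]^{\otimes Y_i}\big).$$
Identifying $i-1$ with $i$ kills $z$, so $z\in\Delta_\theta(Y)$. Each term other than $\varphi$ misses the largest $i$ for which the second summand was chosen. Thus $z$ maps to $\varphi$, proving Step 2.

Every $s_i$ kills $\Delta_T$, so $L_T\subseteq H^0C^\bullet(T)$. The two steps force equality. ∎

In particular,
$$\dim L_T(X)=\#\{\varphi:X\to T\text{ hitting }E(T)\}.\tag{3.2}$$

The bases found above show that $\Delta_T(X)$, $L_T(X)$ and $\nabla_T(X)$ are free $k\operatorname{Aut}T$-modules. The same holds for $C^n(T)(X)$. Indeed, an automorphism fixing a pair $(B,\varphi)$ fixes $T\setminus B$ pointwise. By upward induction it also fixes each $b\in B$, since $b$ is either the join of smaller elements or the unique upper cover of its predecessor in its thread.

A bounded exact complex of free modules splits. This completes the proof of **Theorem A(1)**.

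By duality we also obtain a bounded equivariant resolution
$$D_\bullet(S)\to L_S,\qquad D_n(S)=\bigoplus_{A\in\mathcal B^-(S),\ |A|=n}\Delta_{S\setminus A}\otimes\det A.\tag{3.3}$$

## 4. Composition factors and simple functors

Part (b) of the next lemma is a version of the existence half of Bouc's partition theorem [Bo, Theorem 3.4].

**Lemma 4.1.** Let $U$ be a lattice.

(a) Let $S\subsetneq U$ be admissible, and let $m$ be maximal in $U\setminus S$. Then $m$ is the bottom of a positive thread of $U$, and $S$ is admissible in $U\setminus m$.

(b) If $J(U)\subseteq Y\subseteq U$, there is an admissible $S$ with $E(S)\subseteq Y\subseteq S$.

*Proof.* (a) We have $m\notin J(U)$. Also $m\in M(U)$, since all larger elements lie in the meet-closed set $S$. So if the thread of $m$ is not positive, it is a germ thread $m=u_0<u_1<\dots<u_r$ with $r\ge1$.

In $S$, the element $u_1$ is then the join of the elements of $J(U)$ below $m$, and $u_r$ is still meet-reducible. So $u_1<\dots<u_r$ is a germ thread of $S$. This contradicts $u_1\in J(U)\subseteq E(S)$. The last claim follows from $J(U\setminus m)\subseteq J(U)$.

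(b) The set $U$ is admissible. Take a minimal admissible $S$ containing $Y$, and suppose $m\in E(S)\setminus Y$. Since $J(S)\subseteq J(U)\subseteq Y$, the element $m$ is the bottom of a positive thread of $S$. By Lemma 3.1, $S\setminus m$ is admissible, a contradiction. ∎

**Proof of Theorem A(2).** For meet-closed $S\subseteq U$, put
$$h(S)=\Big(|S|,\ \sum_{s\in S}|U_{\le s}|\Big),$$
and order these pairs lexicographically. Let $N_{\ge h}=\bigcap_{h(S)<h}\ker p_S$. It is spanned by the $e_\psi$ with $h(\langle\psi\rangle)\ge h$. As in (2.2), $N_{\ge h}/N_{>h}\cong\bigoplus_{h(S)=h}\Delta_S$. The maps $p_S$ therefore give an equivariant surjection
$$\rho_h:N_{\ge h}\longrightarrow\bigoplus_{S\text{ admissible},\ h(S)=h}L_S$$
which kills $N_{>h}$. We claim that it also kills $N_{\ge h}\cap H_U$.

Let $S$ be admissible with $h(S)=h$. By Lemma 4.1(a), it is reached from $U$ by successively deleting bottoms of positive threads. The composite of the corresponding maps $d_\theta$ carries $H_U$ into $H_S$. It has the form $p_S+\sum\pm q$, where each $q$ is a composite of maps $s_i$ with at least one $i\ge1$.

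Each $(s_i)_*$ is monotone and weakly lowers every element. If $i\ge1$, it strictly lowers a join-irreducible element of an intermediate lattice. That element lies in $J(U)\subseteq S$. Hence $q_*(s)\le s$ for all $s\in S$, with at least one strict inequality. As $q_*$ is injective, $h(q_*(S))<h$. By (2.1), $q$ kills $N_{\ge h}$. So $p_S$ carries $N_{\ge h}\cap H_U$ into $H_S$, proving the claim.

The images of the $N_{\ge h}$ thus filter $\nabla_U$, and the associated graded maps onto $\bigoplus_{S\text{ admissible}}L_S$. By (3.2) and Lemma 4.1(b), applied to the images of maps $X\to U$,
$$\sum_{S\text{ admissible}}\dim L_S(X)\ge\dim\nabla_U(X).$$
So the surjection is an isomorphism. ∎

**Proof of Theorem A(3).** Put $G=\operatorname{Aut}T$. By freeness, the coinvariants defining $\Delta_{T,V}$, $L_{T,V}$ and $\nabla_{T,V}$ agree with invariants and are exact in $V$. We have $\Delta_{T,V}\twoheadrightarrow L_{T,V}\hookrightarrow\nabla_{T,V}$. Proposition 2.1 gives
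$$\operatorname{Hom}(\Delta_S,\nabla_{T,V})=(k\operatorname{Iso}(S,T)\otimes V)^G.$$
This is zero if $S\not\cong T$. For $S=T$, it is $V$ as a module for $G$ acting through $\Delta_T$, and the images of these maps sum to $L_{T,V}$.

Let $V$ be simple, and let $0\ne N\subseteq\nabla_{T,V}$. Then $N$ receives a nonzero map from a representable functor, and hence from some $\Delta_S$ by (2.2). So $\operatorname{Hom}(\Delta_T,N)$ is a nonzero submodule of $V$, and $N\supseteq L_{T,V}$. Thus $L_{T,V}$ is the simple socle of $\nabla_{T,V}$, and it determines $(T,V)$. The statement about heads is dual.

Finally, a representable functor is filtered by functors $\nabla_U$, hence by functors $L_S$, hence by functors $L_{S,V}$. So it has finite length, and there are no other simple functors. ∎

### Comparison with the parametrization by posets

Let $I(E)$ be the lattice of down-sets of a poset $E$, and identify $E$ with $J(I(E))$. Then $\dim\nabla_{I(E)}(E)=|E|!$. By Theorem A(2) and (3.2), there is exactly one admissible subset $\widehat E\subseteq I(E)$ with $E(\widehat E)=E$.

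Conversely, if $E=E(T)$, then $t\mapsto E_{\le t}$ identifies $T$ with such a subset. So $T\mapsto E(T)$ is a bijection from isomorphism classes of lattices to those of posets, and $\operatorname{Aut}T=\operatorname{Aut}E(T)$. Compare the germ closure of [Bo].

Let $R$ be the order on $E=E(T)$. Then $L_T(E)\cong\nabla_{I(E)}(E)$, which is the fundamental module of $(E,R^{\rm op})$ by [BT2, Theorem 6.9(c)]. No composition factor of $L_T$ vanishes at $E$. So $L_T$ is generated by $L_T(E)$ and has no nonzero subfunctor vanishing there. In the notation of [BT2], this says
$$L_T\cong\mathbb S_{E,R^{\rm op}},\qquad\text{and likewise}\qquad L_{T,V}\cong S_{E,R^{\rm op},V}.$$
Thus (3.2) recovers the dimension formula of [BT3].

Call $|E(T)|$ the *size* of $T$ and of any weight $(T,V)$. By (3.2), $L_\lambda(n)\ne0$ exactly when $\lambda$ has size at most $n$. In that case $P_\lambda$ is a summand of the functor represented by an $n$-element set. By the usual properties of evaluation, these $L_\lambda(n)$ are the simple $k\mathbb B_n$-modules, and the $P_\lambda(n)$ are their projective covers.

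## 5. Proof of Theorem B

The groups $\operatorname{Ext}^*(N,N')$ are computed by the bar complex
$$\mathbf C^n(N,N')=\prod_{X_0\to\dots\to X_n}\operatorname{Hom}_k\big(N(X_0),N'(X_n)\big),$$
where the product runs over strings of relations in a skeleton. This complex is functorial and exact in each variable. Using coinvariants in the first variable and invariants in the second, we get
$$\mathbf C(L_{S,V},L_{T,W})=\big(\mathbf C(L_S,L_T)\otimes V^*\otimes W\big)^\Gamma.$$
Each term inside the parentheses is a product of finite-dimensional free $k\Gamma$-modules, so it is injective. The required Ext groups are therefore the hypercohomology of $\Gamma$ with coefficients in $\mathbf C(L_S,L_T)\otimes V^*\otimes W$.

Theorem A(1), the resolution (3.3) and Proposition 2.1 give $\Gamma$-equivariant quasi-isomorphisms
$$\mathbf C(L_S,L_T)\longrightarrow\operatorname{Tot}\mathbf C\big(D_\bullet(S),C^\bullet(T)\big)\longleftarrow\operatorname{Tot}\operatorname{Hom}\big(D_\bullet(S),C^\bullet(T)\big).$$
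By Proposition 2.1, the degree $q$ term on the right is $\mathcal E^q(S,T)$. Moreover, $\operatorname{Hom}(D_a(S),C^b(T))$ vanishes unless $a-b=|S|-|T|$. Both differentials change $a-b$, so both are zero. The hypercohomology is thus the stated direct sum.

It follows that the $r$-th term of the minimal projective resolution of $L_{S,V}$ involves only $P_{T,W}$ with $|T|\le|S|+r$. If $n>|S|+i$, the terms with $r\le i+1$ are therefore summands of sums of the functor represented by an $n$-element set. For such a functor $P$, the module $P(n)$ is projective and $\operatorname{Hom}(P,N)=\operatorname{Hom}_{k\mathbb B_n}(P(n),N(n))$. This proves the last assertion. ∎

## 6. Proof of Theorem C

From now on $k$ is algebraically closed of characteristic zero.

**(1)** By Theorem A, $L_\lambda$ occurs once in each of $\Delta_\lambda$ and $\nabla_\lambda$, and their other composition factors have smaller weights. By Proposition 2.1, $\operatorname{Ext}^i(\Delta_\lambda,\nabla_\nu)$ is $k$ if $i=0$ and $\lambda=\nu$, and is zero otherwise.

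The filtration (2.2) is preserved by every endomorphism of $F_T$, since these are linear combinations of morphisms. A summand of $F_T$ therefore inherits a filtration whose layers are summands of sums of functors $\Delta_S$. By Krull–Schmidt, the layers are sums of the indecomposable functors $\Delta_\nu$.

This applies to $P_\lambda$. By orthogonality, the multiplicity of $\Delta_\nu$ is $\dim\operatorname{Hom}(P_\lambda,\nabla_\nu)=[\nabla_\nu:L_\lambda]$. So $\Delta_\lambda$ occurs once, on top, and the other factors have larger weights. These are the highest weight axioms.

A tilting object is one with both a $\Delta$-filtration and a $\nabla$-filtration. The preceding argument and its dual show that summands of sums of functors $F_T$ are tilting.

Conversely, let $N$ be tilting. The summand $(F_T\otimes V)_{\operatorname{Aut}T}$ of $F_T$ maps onto $\nabla_{T,V}$ with $\nabla$-filtered kernel. Since $\operatorname{Ext}^1(F_T,\nabla_\nu)=0$, the horseshoe construction gives an exact sequence $0\to K\to F\to N\to0$, where $K$ is $\nabla$-filtered and $F$ is a sum of such summands. It splits because $N$ is $\Delta$-filtered.

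**(2)** Take the trace of $(R,g)$ in Theorem A(1). Only the sets $B$ with $gB=B$ contribute. The trace on $\nabla_{T\setminus B}(X)$ is $f(R,g,B)$, and $(-1)^{|B|}\operatorname{sgn}(g|_B)=(-1)^{|B/\langle g\rangle|}$. Now average against $\chi_V$.

**(3)** Let $\mathcal A(S,U)$ and $\mathcal A'(T,U)$ be the sets of order embeddings with admissible and coadmissible image. Theorem A(2), its dual, and the self-duality of permutation modules give
$$[\nabla_{U,Z}:L_{S,V}]=\dim\big(k\mathcal A(S,U)\otimes V^*\otimes Z\big)^{\operatorname{Aut}S\times\operatorname{Aut}U},$$
$$[\Delta_{U,Z}:L_{T,W}]=\dim\big(k\mathcal A'(T,U)\otimes W\otimes Z^*\big)^{\operatorname{Aut}T\times\operatorname{Aut}U}.$$
By (1), the Cartan invariant is the sum over $(U,Z)$ of the products of these numbers. Summing over $Z$ by Schur orthogonality gives the stated formula, because
$$\Omega(S,T)=\coprod_U\big(\mathcal A(S,U)\times\mathcal A'(T,U)\big)/\operatorname{Aut}U.$$
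The statement about $k\mathbb B_n$ follows from the end of §4 and the exactness of evaluation. ∎

## 7. Blocks

Write $c_{\lambda\nu}=[P_\lambda:L_\nu]$. Call two weights *adjacent* if $c_{\lambda\nu}$ or $c_{\nu\lambda}$ is nonzero. The blocks of the category are the connected components of this graph. The blocks of $k\mathbb B_n$ are the components of the subgraph on weights of size at most $n$.

### Reduction to prime lattices

**Lemma 7.1.** Let $U=U_1\oplus\dots\oplus U_r$ with the $U_i$ prime. Then $E(U)=\bigsqcup E(U_i)$. The admissible subsets of $U$ are the stacks $S_1\oplus\dots\oplus S_r$ with $S_i$ admissible in $U_i$. Each $S_i$ is prime. It is large if $U_i$ is large, and equals $U_i$ otherwise.

*Proof.* Suppose a cut point $c$ has a unique upper cover $c'$. Every element is then $\le c$ or $\ge c'$. So $c'$ is a cut point and the cover is tight. The dual also holds. Hence the thread through a cut point is a germ thread consisting of cut points.

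The other threads lie in the interiors of the $U_i$ and are of the same kind there as in $U$. Since $J(U)=\bigsqcup J(U_i)$, we get $E(U)=\bigsqcup E(U_i)$.

Let $m$ be the bottom of a positive thread. It lies in the interior of a large $U_i$. Since $m$ is a join of smaller elements, every cut point of $U\setminus m$ is comparable with $m$. So deleting $m$ does not change the cut points. The set $J(U_i)$ has at least three elements, all interior and different from $m$. Hence $U_i\setminus m$ is still large.

By Lemma 4.1(a), every admissible subset is therefore a stack of primes of the stated kind. For such a stack, admissibility can be checked factor by factor. ∎

It follows that $\Omega(S,T)$ is empty unless $S$ and $T$ have equally many prime factors, and then $\Omega(S,T)=\prod_i\Omega(S_i,T_i)$. Thus
$$c_{\lambda\nu}=\prod_i c_{\lambda_i\nu_i}.\tag{7.1}$$
By the same lemma, a prime weight that is not large is adjacent only to itself. So **adjacent weights have the same type**.

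### Connecting the large primes

Call lattices $S,T$ adjacent if $\Omega(S,T)$ or $\Omega(T,S)$ is nonempty. This relation is preserved by taking opposites. Call posets $E,E'$ adjacent if $\widehat E$ and $\widehat{E'}$ are adjacent.

Each of $\operatorname{Aut}S$ and $\operatorname{Aut}T$ acts freely on $\Omega(S,T)$, because an automorphism of $U$ fixing $M(U)$ or $J(U)$ pointwise is trivial. By Theorem C(3), if $S$ and $T$ are adjacent, then every weight on one is adjacent to some weight on the other. So *paths of adjacent posets lift to paths of weights, starting from any weight on the first poset*.

We produce adjacencies by the following rule:
$$\text{if }\widehat E\subseteq U\subseteq I(E)\text{ and }U\text{ is meet-closed, then }E\text{ is adjacent to }M(U).\tag{7.2}$$
Indeed $J(U)\subseteq E$, so $\widehat E$ is admissible in $U$. The dual of Lemma 4.1(b), with $Y=M(U)$, gives a coadmissible $T$ with $M(U)=E^*(T)\cong E(T)$.

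**Lemma 7.2.** Suppose $\widehat E$ is large and $|E|\ge4$. Then $E$ is joined to a smaller poset by a path of posets with at most $|E|$ elements.

*Proof.* Put $T=\widehat E$. If $T$ has a negative thread, then $|M(T)|<|E^*(T)|=|E|$, and we apply (7.2) with $U=T$. The case of a positive thread is dual.

Assume there are neither. Then $E=J(T)$ and $|M(T)|=|E|$. Since $T$ is large, $0\notin M(T)$. So each atom $a$ is the bottom of a thread $\theta_a\subseteq J(T)\cap M(T)$. Let $d_a\notin J(T)$ be the upper cover of its top. Every element above $a$ lies in $\theta_a$ or is $\ge d_a$.

Choose $d$ minimal among the $d_a$. For an atom $a\le d$ we have $d_a\le d$, hence $d_a=d$. So $Z=\{z:0<z<d\}$ is a union of mutually incomparable threads $\theta_a$. There are at least two, since $d\notin J(T)$. In particular $\bigwedge Z=0$.

*Suppose $d\ne1$.* Some element is incomparable with $d$, and any atom $f$ below it satisfies $f\not\le d$. Regard the elements of $T$ as down-sets of $E$. Let $U$ be the meet-closure in $I(E)$ of
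$$\big(M(T)\setminus(Z\cup\{f\})\big)\ \cup\ \{z\cup f:z\in Z\}.$$
This family has fewer than $|E|$ members. It contains every element of $M(T)$ that is $\geq d$, so $d\in U$. Also $z=(z\cup f)\cap d$ for $z\in Z$, and $f=\bigcap_{z\in Z}(z\cup f)$. Hence $U\supseteq T$ and $|M(U)|<|E|$, and (7.2) applies.

*Suppose $d=1$.* Then $E$ is a disjoint union of at least two chains, and $T=E\cup\{0,1\}$. We have proved the lemma for all other posets.

For a down-set $x\notin T$, the set $U=T\cup\{x\}$ is meet-closed. The poset $M(U)$ is obtained from $E\cup\{x\}$ by deleting the maximal elements of $x$ that are not maximal in $E$. There are three cases.

1. *At least two chains have more than one element.* Let $x$ consist of the bottoms of two such chains. Then $|M(U)|=|E|-1$.
2. *Exactly one chain has more than one element.* Let $a<a'$ be its top two elements, and take $x=E\setminus a'$. Then $|M(U)|=|E|$. In $M(U)$, the element $x$ lies above $E\setminus\{a,a'\}$, which is not a chain. So $M(U)$ is not a disjoint union of chains, and it has already been treated.
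3. *$E=\{1,\dots,n\}$ is an antichain.* Take $U=T\cup\{\{1,2\},\{1,3\},\{2,3,4\}\}$. Then $M(U)$ consists of these three sets and $\{4\},\dots,\{n\}$. It has $n$ elements and falls under case 2. ∎

**Lemma 7.3.** Large prime weights have size at least $3$, and exactly four have size $3$. These four are pairwise non-adjacent, but they are connected through weights of size at most $4$.

*Proof.* Write $p+q+\cdots$ for a disjoint union of chains of those cardinalities. A large lattice has at least three join-irreducibles. If $\widehat E$ is large and $|E|=3$, then $I(E)$ is prime by Lemma 7.1. So $E$ is $2+1$ or $1+1+1$. Accordingly, $\widehat E$ is the pentagon $\mathsf N_5$, with trivial automorphism group, or the diamond $\mathsf M_3$, with group $\mathfrak S_3$. This gives four weights.

If $c_{\lambda\nu}\ne0$ for two of them, then $L_\lambda$ occurs in $\nabla_{U,Z}$ and $L_\nu$ in $\Delta_{U,Z}$ for some large $U$ with $|J(U)|=|M(U)|=3$. We view $U$ inside $I(J(U))$.

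* If $J(U)=2+1$, then $U$ is $\mathsf N_5$ or the $2\times3$ grid. In both cases $M(U)\cong2+1$, so $\lambda=\nu$.
* If $J(U)$ is an antichain, then $U$ is $\mathsf M_3$ together with some two-element subsets. Adding one or two such subsets gives four meet-irreducibles. So $U$ is $\mathsf M_3$ or the Boolean lattice $2^3$. In both cases $\operatorname{Aut}U=\mathfrak S_3$ acts in the standard way on the antichains $J(U)$ and $M(U)$. Thus $\lambda=(\mathsf M_3,Z)=\nu$.

For connectivity, take $E=\{a_1<a_2<a_3\}\sqcup\{c\}$ and apply (7.2) to $\widehat E\cup\{x\}$.

The choice $x=\{a_1,c\}$ gives $2+2$, which is adjacent to $1+1+1$ by case 1 above. The choice $x=\{a_1,a_2,c\}$ gives the zigzag $a_3>a_1<x>c$. This is $E(T)$ for the $2\times3$ grid $T$, so it is adjacent to $M(T)\cong2+1$.

Lifting this path connects each weight on $\mathsf M_3$ to the unique weight on $\mathsf N_5$. ∎

**Proof of Theorem D.** The type is constant on blocks. By (7.1), replacing one prime factor of a weight by an adjacent one gives an adjacent weight. Size is additive over prime factors and is at least the degree of the type.

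Consider the weights of size at most $n$ with a given type of degree $m\le n$. By Lemma 7.2, each is connected, without increasing the size, to a weight whose large factors all have size $3$. Such a weight has size $m$.

If $m<n$, Lemma 7.3 lets us change the large factors one at a time, through weights of size at most $m+1$. So the type forms a single block of $k\mathbb B_n$. Taking $n$ large gives the statement for functors.

If $m=n$, every large factor has size $3$. By (7.1) and Lemma 7.3, distinct weights of this type are non-adjacent.

The blocks of $k\mathbb B_n$ thus correspond to the types of degree less than $n$, together with the types of degree $n$ in which each $\mathsf c$ is labelled in one of four ways. This gives the generating function. ∎

**A check.** The proof of Lemma 7.3 shows that the Cartan matrix of $k\mathbb B_3$ is diagonal, with entry $2$ at the four weights of type $\mathsf c$. The other diagonal entries are $1$. Those four simple modules have dimensions $6,1,1,2$. So the radical has dimension $36+1+1+4=42$, in agreement with Bremner's computation [Br].
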